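\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\ez}{\epsilon}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{\Large\bf A short proof of global second order regularity for
$p$-Laplacian type equations with Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\rn$ be bounded and convex, let $1<p<\infty$, and let $A$ be a
symmetric, uniformly elliptic matrix field in $W^{1,q}(\Omega)$, where $q\ge n$
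and $q>2$. Miao, Peng and Zhou proved that solutions of
$-\dv(\langle ADu,Du\rangle^{\frac{p-2}2}ADu)=f$ with zero Dirichlet or Neumann
data satisfy
\[
\|D[\langle ADu,Du\rangle^{\frac{p-2}2}ADu]\|_{L^2(\Omega)}
+\|D[|Du|^{p-2}Du]\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\]
We give a short proof, based on a linear inequality for $W^{1,2}$ vector fields
and one truncation. Difference quotients are the only regularity tool it needs.
The same proof covers Lipschitz domains with small weak curvature.
\end{abstract}

\section{Introduction}

In a bounded convex domain $\Omega\subset\rn$, $n\ge2$, a solution of
$-\Delta u=f$ with zero Dirichlet or Neumann data satisfies
$\|D^2u\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}$. For this estimate and its
versions with variable coefficients see \cite{G,LU}. Cianchi and Maz'ya
\cite{CM18} found its counterpart for the $p$-Laplacian, in which $D^2u$ is
replaced by $D[|Du|^{p-2}Du]$.

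Miao, Peng and Zhou \cite{MPZ} extended that result to the equation
\begin{equation}\label{eq}
-\dv V_A(Du)=f\quad\text{in }\Omega,\qquad
V_A(\xi):=\langle A\xi,\xi\rangle^{\frac{p-2}2}A\xi .
\end{equation}
Here $1<p<\infty$ and $A\in\mathcal E_L(\Omega)$, which means that $A(x)$ is
symmetric and $L^{-1}I\le A(x)\le LI$. They also assume
\begin{equation}\label{sobA}
DA\in L^q(\Omega),\quad\text{where } q\ge n \text{ if } n\ge3,
\text{ and } q>2\text{ if } n=2 .
\end{equation}
We may and do take $q<\infty$. The boundary condition is either $u=0$
(Dirichlet) or $ADu\cdot\nu=0$ (Neumann), $\nu$ being the outer unit normal.
\emph{In the Neumann case every right-hand side is understood to have mean zero.}

For small $p$, a datum in $L^2$ need not admit a weak solution, so one works with
generalized solutions, which are limits of weak ones. By
\cite[Section 3]{CM17}, in a bounded Lipschitz domain each $f\in L^2(\Omega)$ has
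a generalized solution $u$, unique up to a constant in the Neumann case. Its
generalized gradient is determined as follows:
\begin{equation}\label{gen}
\begin{gathered}
\text{if $f_j\in C_c^\infty(\Omega)$ tend to $f$ in $L^2(\Omega)$ and
$u_j\in W^{1,p}(\Omega)$ are the weak solutions}\\
\text{with data $f_j$, then $Du_j\to Du$ a.e.\ along a subsequence.}
\end{gathered}
\end{equation}

Our aim is a short proof of the main theorem of \cite{MPZ}.

\begin{thm}\label{convex}
Let $\Omega\subset\rn$ be a bounded convex domain, $n\ge2$, let $1<p<\infty$, and
let $A\in\mathcal E_L(\Omega)$ satisfy \eqref{sobA}. For every $f\in L^2(\Omega)$,
the generalized solution $u$ of the Dirichlet or Neumann problem for \eqref{eq}
has $V_A(Du),\,|Du|^{p-2}Du\in W^{1,2}(\Omega)$, and
\begin{equation}\label{main}
\|V_A(Du)\|_{W^{1,2}(\Omega)}+\||Du|^{p-2}Du\|_{W^{1,2}(\Omega)}
\le C\|f\|_{L^2(\Omega)}
\end{equation}
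with $C$ independent of $u$ and $f$.
\end{thm}

The argument also gives the companion theorem for nonconvex domains. Let
$\mathcal X=L^{n-1,\infty}$ if $n\ge3$ and $\mathcal X=L^{1,\infty}\log L$ if
$n=2$, normed as in \cite{CM18,CM19}. Let $\Omega$ be a bounded Lipschitz domain
with Lipschitz constant $\Lip_\Omega$ and diameter $d_\Omega$. We write
$\partial\Omega\in W^2\mathcal X$ if the functions whose graphs describe
$\partial\Omega$ have weak second derivatives in $\mathcal X$. With $\mathcal B$
the weak second fundamental form, set
\[
\Psi_{\mathcal B}(r):=\sup_{z\in\partial\Omega}
\|\mathcal B\|_{\mathcal X(\partial\Omega\cap B(z,r))}.
\]

\begin{thm}\label{lipschitz}
There is $\delta_*=\delta_*(n,p,L,\Lip_\Omega,d_\Omega)>0$ such that
Theorem \ref{convex} remains true for every bounded Lipschitz domain $\Omega$ with
$\partial\Omega\in W^2\mathcal X$ and
$\lim_{r\to0}\Psi_{\mathcal B}(r)\le\delta_*$.
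\end{thm}

\begin{rem}
(i) The constant in \eqref{main} depends on $A$ only through $L$, $q$ and
\begin{equation}\label{omega}
\omega_A(\tau):=\sup\big\{\|1+|DA|\|_{L^q(E)}:E\subset\Omega,\ |E|\le\tau\big\},
\end{equation}
which tends to $0$ as $\tau\to0$. If $q>n$, one can use the exponent $(n+q)/2$
instead of $q$, and then $\omega_A$ is controlled by $\|DA\|_{L^q(\Omega)}$
through H\"older's inequality.

(ii) The statement of \cite[Theorem 1.2]{MPZ} names only $n$ and $L$ as parameters
of $\delta_*$. Its proof takes the threshold from \cite[Theorem 1.5]{MPZ}, where it
also depends on $p$, $\Lip_\Omega$ and $d_\Omega$. The latter dependence is the one
we prove.
\end{rem}

Both theorems follow from one estimate for a regularized equation. For
$0<\ez\le1$ consider the Dirichlet or Neumann problem for
\begin{equation}\label{reg}
-\dv V_{A,\ez}(Du)=f\quad\text{in }U,
\end{equation}
where
\[
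V_{A,\ez}(\xi):=b_\ez(\langle A\xi,\xi\rangle)A\xi,\qquad
b_\ez(s):=\Big(\frac{\ez+s}{1+\ez s}\Big)^{\frac{p-2}2}.
\]
For fixed $\ez$ this is the Euler equation of a uniformly convex functional of
quadratic growth (see \eqref{P} below), so it has a weak solution in
$W^{1,2}(U)$ for each $f\in L^2(U)$. Put $m:=\min\{p,2\}$. Given a number $K$ and
a bounded nondecreasing function $\omega$ with $\omega(0+)=0$, we assume:
\begin{itemize}
\item[(S1)] $U$ is a smooth domain, $\diam U\le K$, and
$A\in\mathcal E_L(U)\cap C^\infty(\overline U)$;
\item[(S2)] every $v\in W^{1,2}(U)$, with mean value $v_U$, satisfies
\[
\|v-v_U\|_{L^m(U)}\le K\|Dv\|_{L^m(U)},\qquad
\|v\|_{L^{2q/(q-2)}(U)}\le K\|v\|_{W^{1,2}(U)};
\]
\item[(S3)] $\|1+|DA|\|_{L^q(E)}\le\omega(|E|)$ for all measurable $E\subset U$.
\end{itemize}
Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\partial U$,
taken positive for a ball, and let
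$\kappa_U^-:=\max\{0,-\kappa_1,\dots,-\kappa_{n-1}\}$. Thus $\kappa_U^-=0$ if $U$
is convex.

\begin{thm}\label{smooth}
There is $\delta_0=\delta_0(n,p,L)>0$ with the following property. Assume
{\rm(S1)--(S3)} and
\begin{equation}\label{curv}
\int_{\partial U}\kappa_U^-v^2\dH\le\delta_0\|Dv\|_{L^2(U)}^2+K\|v\|_{L^2(U)}^2
\qquad\forall v\in W^{1,2}(U).
\end{equation}
If $0<\ez\le1$, $\|f\|_{L^2(U)}\le1$, and $u$ is a weak solution of the Dirichlet
or Neumann problem for \eqref{reg}, then
$\|V_{A,\ez}(Du)\|_{W^{1,2}(U)}\le C(n,p,q,L,K,\omega)$.
\end{thm}

Section 2 derives Theorem \ref{smooth} from four key lemmas, which are proved in
Sections 3--5. Theorems \ref{convex} and \ref{lipschitz} are deduced in Section 6.
For Theorem \ref{convex} we use nothing beyond \eqref{gen} and textbook facts
about Sobolev spaces. Theorem \ref{lipschitz} also needs the trace inequality of
Cianchi and Maz'ya stated in Appendix A.

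Several ingredients are borrowed. The idea of differentiating the whole field
$V=V_{A,\ez}(Du)$, and of viewing $DV$ as a positive matrix times a symmetric one,
comes from Guarnotta and Mosconi \cite{GM}. Antonini, Cianchi, Ciraolo, Farina and
Maz'ya \cite{ACCFM} obtained estimates of this kind up to the boundary, and their
paper is the closest to ours in method. Both papers treat operators independent
of $x$. The computation in Section 4 goes back to the linear theory
\cite[Section 3.1]{G}, and the use of a different divergence term for each boundary
condition is taken from \cite{MPZ}. Section 5 is the truncation argument of
B\'enilan et al.\ \cite{B+}. Uniformly elliptic regularizations similar to
\eqref{reg} appear in \cite{CM11}.

The simplification over \cite{MPZ} comes from three further points.
\begin{itemize}
\item All integration by parts is put into one inequality for arbitrary $W^{1,2}$
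fields, in which $p$ does not appear. So we need only $u\in W^{2,2}$, and no
De Giorgi, $C^{1,\alpha}$ or Schauder theory.
\item Lower order terms are absorbed in one step, by splitting $U$ at a level of
$|Du|$. This treats $q=n$ and $q>n$ together. It replaces the localization of the
estimate, the Gagliardo--Nirenberg inequality and the $L^1$ bound for $V$.
\item The domain is approximated from inside, so $A$ need not be extended. The
domain, the coefficient and $\ez$ go to their limits at once, and the estimate
itself gives the convergence of the gradients.
\end{itemize}

\section{Proof of Theorem \ref{smooth}}

In Sections 2--5 we assume (S1)--(S3), and $u$, $f$, $\ez$ are as in
Theorem \ref{smooth}. We write $V:=V_{A,\ez}(Du)$ and $(DV)_{ij}=\partial_jV_i$.
Matrices carry the Hilbert--Schmidt norm.

The first lemma is qualitative.

\begin{lem}\label{L1}
We have $u\in W^{2,2}(U)$ and $V\in W^{1,2}(U)$. In the sense of traces,
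$A^{-1}V$ is normal to $\partial U$ in the Dirichlet case, and $V$ is tangent to
$\partial U$ in the Neumann case.
\end{lem}

The next two lemmas bound $\tr[(DV)^2]$ from below and from above. Their constants
$c,C>0$ depend only on $n,p,L$.

\begin{lem}\label{L2}
Almost everywhere in $U$ we have $c|DV|^2\le\tr[(DV)^2]+C|DA|^2|V|^2$.
\end{lem}

\begin{lem}\label{L3}
Let $W\in W^{1,2}(U,\rn)$ be any field such that $A^{-1}W$ is normal to
$\partial U$, or such that $W$ is tangent to $\partial U$. Then
\begin{equation}\label{linear}
\begin{split}
\int_U\tr[(DW)^2]\,dx\le{}&\int_U(\dv W)^2dx
+C\int_{\partial U}\kappa_U^-|W|^2\dH\\
&+C\int_U\big(|DA||W||DW|+|DA|^2|W|^2\big)\,dx.
\end{split}
\end{equation}
\end{lem}

The last lemma says that $Du$ is large only on a small set. Recall that $m>1$.

\begin{lem}\label{L4}
For $t\ge1$ we have $|\{x\in U:|Du|>t\}|\le C(n,p,L,K)\,t^{1-m}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{smooth}]
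Integrate Lemma \ref{L2} and apply Lemma \ref{L3} to $W=V$, as Lemma \ref{L1}
permits. Since $\dv V=-f$, Young's inequality and \eqref{curv} give
\[
\frac c2\|DV\|_{L^2(U)}^2\le1+C\int_U|DA|^2|V|^2dx
+C\delta_0\|DV\|^2_{L^2(U)}+CK\|V\|^2_{L^2(U)},
\]
where $c,C$ depend only on $n,p,L$. Take $\delta_0=c/(4C)$ and write $g=1+|DA|$.
Then
\begin{equation}\label{pre}
\|V\|_{W^{1,2}(U)}^2\le C_1+C_1\int_Ug^2|V|^2dx,\qquad C_1=C_1(n,p,L,K).
\end{equation}
Let $E_t=\{|Du|>t\}$. Outside $E_t$ we have $|V|\le C(t+t^{p-1})$, by
\eqref{growth} below. On $E_t$ we use H\"older's inequality, (S2) and (S3). This
yields
\[
\int_Ug^2|V|^2dx\le C(t+t^{p-1})^2\|g\|_{L^2(U)}^2
+K^2\omega(|E_t|)^2\|V\|^2_{W^{1,2}(U)} .
\]
By Lemma \ref{L4} there is $t=t(n,p,L,K,\omega)$ with
$C_1K^2\omega(|E_t|)^2\le\frac12$. The last term is then absorbed by the left side
of \eqref{pre}, while $\|g\|_{L^2(U)}$ is bounded by (S1) and (S3).
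\end{proof}

\section{Proofs of key Lemmas \ref{L1} and \ref{L2}}

We begin with some bounds for $a(x,\xi):=V_{A(x),\ez}(\xi)$, in which
$C=C(n,p,L)$. Write $s=\langle A\xi,\xi\rangle$ and $b=b_\ez(s)$. The quotient
$(\ez+s)/(1+\ez s)$ lies between $1$ and $s$, so $b$ lies between $1$ and
$s^{(p-2)/2}$. Hence
\begin{equation}\label{growth}
|\xi|^m\le C\big(1+V_{A,\ez}(\xi)\cdot\xi\big),\qquad
|V_{A,\ez}(\xi)|\le C\big(|\xi|+|\xi|^{p-1}\big).
\end{equation}
Next, $2s\,b_\ez'(s)=(p-2)\theta b$ with
$\theta=\frac s{\ez+s}-\frac{\ez s}{1+\ez s}\in[0,1]$. So for $\xi\ne0$,
\[
D_\xi a=b\Big[A+(p-2)\theta\,\frac{A\xi\otimes A\xi}s\Big],\qquad
\partial_{x_j}a=b\Big[(\partial_jA)\xi
+(p-2)\theta\,\frac{\langle(\partial_jA)\xi,\xi\rangle}{2s}A\xi\Big].
\]
The Cauchy--Schwarz inequality gives $0\le A\xi\otimes A\xi\le sA$. Thus $D_\xi a$
is symmetric and, for all $\xi$,
\begin{equation}\label{P}
\min\{1,p-1\}\,bA\le D_\xi a\le\max\{1,p-1\}\,bA,\qquad |D_xa|\le C|DA||a|.
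\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
This is Nirenberg's difference quotient argument \cite{N}, which we include for
completeness. Constants in this proof may depend on $\ez$, $A$ and $U$. As
$b_\ez$ lies between two positive constants, \eqref{P} gives
$\lambda I\le D_\xi a\le CI$ with $\lambda>0$, and $|a|+|D_xa|\le C|\xi|$. These
bounds survive a smooth change of variables. So near a boundary point we may
suppose that $U$ is a half-ball in $\{x_n>0\}$. The difference quotients of
$V=a(x,Du)$ satisfy
\begin{equation}\label{dq}
\Delta_i^hV=P_h\,\Delta_i^hDu+R_h,\qquad \lambda I\le P_h\le CI,\quad
|R_h|\le C|Du|.
\end{equation}
For $i<n$ and a cutoff $\zeta$, the test function
$\Delta_i^{-h}(\zeta^2\Delta_i^hu)$ is admissible under either boundary condition.
With \eqref{dq} and Young's inequality it gives
$\|\zeta\Delta_i^hDu\|_{L^2}\le C(\|f\|_{L^2}+\|Du\|_{L^2})$. Hence
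$D\partial_iu$ and $\partial_iV$ are in $L^2$ on smaller half-balls for $i<n$. So
is $\partial_nV_n=-f-\sum_{i<n}\partial_iV_i$. For $i=n$ and $h>0$, the last
component of \eqref{dq} gives
\[
\lambda|\Delta_n^h\partial_nu|\le|\Delta_n^hV_n|
+C\sum_{i<n}|\Delta_n^h\partial_iu|+C|Du|,
\]
and therefore $\partial_n^2u\in L^2$ there too. In the interior the test function
above is admissible for every $i$. Thus $u\in W^{2,2}(U)$, and $V\in W^{1,2}(U)$
by the chain rule.

If $u=0$ on $\partial U$, the trace of $Du$ is normal, and so is that of
$A^{-1}V=b_\ez(\langle ADu,Du\rangle)Du$. In the Neumann case, integrating by parts
in the weak formulation gives $V\cdot\nu=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By the chain rule and \eqref{P}, $DV=PS+R$ with $P=D_\xi a(x,Du)$, $S=D^2u$ and
$|R|\le C|DA||V|$. By \eqref{P} again, the eigenvalues of $P$ satisfy
$\lambda_j\ge\gamma\lambda_i>0$ for all $i,j$, where $\gamma=\gamma(p,L)>0$. Since
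$S$ is symmetric, in an orthonormal eigenbasis of $P$ we have
\[
\tr[(PS)^2]=\sum_{i,j}\lambda_i\lambda_jS_{ij}^2
\ge\gamma\sum_{i,j}\lambda_i^2S_{ij}^2=\gamma|PS|^2 .
\]
Hence
$\tr[(DV)^2]\ge\gamma|PS|^2-2|PS||R|-|R|^2\ge\frac\gamma4|DV|^2-C|R|^2$.
\end{proof}

\section{Proof of key Lemma \ref{L3}}

Put $G=A$ in the normal case and $G=I$ in the tangent case, and write $W=GZ$.
Then $Z$ is normal, respectively tangent, to $\partial U$.

\medskip\noindent\emph{Reduction to smooth fields.}
Extend $\nu$ smoothly to $\overline U$. Let $\Pi=\nu\otimes\nu$ in the normal case
and $\Pi=I-\nu\otimes\nu$ in the tangent case, so that
$Z-\Pi Z\in W_0^{1,2}(U)$. Choose $Z^k\in C^\infty(\overline U)$ and
$Y^k\in C_c^\infty(U)$ with $Z^k\to Z$ and $Y^k\to Z-\Pi Z$ in $W^{1,2}(U)$. The
smooth fields $\Pi Z^k+Y^k$ satisfy the same boundary condition as $Z$ and converge
to $Z$. Both sides of \eqref{linear} are continuous in $W^{1,2}(U)$, so we may
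assume $Z\in C^\infty(\overline U)$.

We shall apply the divergence theorem to
\[
X:=(\tr M)W-MW,\qquad\text{where } M:=G\,DZ .
\]

\noindent\emph{The divergence of $X$.}
The second derivatives of $Z$ cancel. Summing over repeated indices, we get
\[
\dv X=\tr M\,\dv W-\tr(M\,DW)
+(\partial_jG_{ik}\,\partial_iZ_k-\partial_iG_{ik}\,\partial_jZ_k)W_j .
\]
Since $|M-DW|\le C|DA||W|$ and $|DZ|\le C(|DW|+|DA||W|)$, it follows that
\begin{equation}\label{divX}
\dv X\le(\dv W)^2-\tr[(DW)^2]+C\big(|DA||W||DW|+|DA|^2|W|^2\big).
\end{equation}

\noindent\emph{The flux of $X$.}
At a point of $\partial U$ take orthonormal principal directions $\tau_i$, so that
$\partial_{\tau_i}\nu=\kappa_i\tau_i$. Expand $\tr M$ and $W$ in the basis
$\tau_1,\dots,\tau_{n-1},\nu$. The terms containing $M\nu$ cancel, and
\begin{equation}\label{flux}
X\cdot\nu=\sum_{i<n}\big[\langle M\tau_i,\tau_i\rangle\langle W,\nu\rangle
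-\langle M\tau_i,\nu\rangle\langle W,\tau_i\rangle\big].
\end{equation}
In the tangent case $M\tau_i=\partial_{\tau_i}W$. Differentiating
$\langle W,\nu\rangle=0$ gives
$\langle M\tau_i,\nu\rangle=-\kappa_i\langle W,\tau_i\rangle$, whence
\[
X\cdot\nu=\sum_{i<n}\kappa_i\langle W,\tau_i\rangle^2 .
\]
In the normal case $Z=w\nu$ on $\partial U$ for a scalar function $w$. Then
$W=wA\nu$ and $M\tau_i=(\partial_{\tau_i}w)A\nu+w\kappa_iA\tau_i$. The multiple of
$A\nu$ contributes nothing to \eqref{flux}, whence
\[
X\cdot\nu=w^2\sum_{i<n}\kappa_i
\big[\langle A\tau_i,\tau_i\rangle\langle A\nu,\nu\rangle
-\langle A\tau_i,\nu\rangle^2\big].
\]
Each bracket lies in $[0,L^2]$ by the Cauchy--Schwarz inequality, and
$|w|\le L|W|$. So in both cases $X\cdot\nu\ge-C\kappa_U^-|W|^2$. Integrating
\eqref{divX} over $U$ now gives \eqref{linear}. \qed

\section{Proof of key Lemma \ref{L4}}

We have
\begin{equation}\label{poincare}
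\|v\|_{L^m(U)}\le3K\|Dv\|_{L^m(U)}
\end{equation}
if $v\in W^{1,2}_0(U)$, because $\diam U\le K$. By (S2) the same holds if
$v\in W^{1,2}(U)$ has $0$ as a median, since then $|v_U|\le|v-v_U|$ on at least
half of $U$.

In the Neumann case subtract a constant so that $0$ is a median of $u$. In both
cases $v=\max\{-t,\min\{u,t\}\}$ is an admissible test function and satisfies
\eqref{poincare}. By \eqref{growth}, for $t\ge1$,
\[
\int_U(|v|+|Dv|)^m\,dx\le C\int_U(1+V\cdot Dv)\,dx=C\int_U(1+fv)\,dx\le Ct .
\]
Almost everywhere on $\{|Du|>t\}$ either $|v|=t$ or $Dv=Du$, so that
$|v|+|Dv|\ge t$. Hence $t^m|\{|Du|>t\}|\le Ct$. \qed

\section{Proofs of Theorems \ref{convex} and \ref{lipschitz}}

Call a sequence of smooth domains $\Omega_k\Subset\Omega$ an \emph{exhaustion} if
each compact subset of $\Omega$ lies in $\Omega_k$ for all large $k$, and (S2)
holds in $\Omega_k$ with a constant independent of $k$. Note that the exponent
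$2q/(q-2)$ in (S2) is finite, and is at most $2n/(n-2)$ when $n\ge3$. Let
$\eta_\sigma$ be the standard radial mollifier supported in
$\overline{B(0,\sigma)}$.

\begin{lem}\label{domains}
{\rm(i)} A bounded convex domain has an exhaustion by convex domains.

{\rm(ii)} Let $\Omega$ be a bounded Lipschitz domain with
$\partial\Omega\in W^2\mathcal X$ and $\lim_{r\to0}\Psi_{\mathcal B}(r)<\delta$.
Then $\Omega$ has an exhaustion such that
\[
\int_{\partial\Omega_k}\kappa_{\Omega_k}^-v^2\dH
\le C_*\delta\|Dv\|^2_{L^2(\Omega_k)}+K\|v\|^2_{L^2(\Omega_k)}
\qquad\forall v\in W^{1,2}(\Omega_k),
\]
where $C_*=C_*(n,\Lip_\Omega,d_\Omega)$ and $K$ is independent of $k$.
\end{lem}

\begin{proof}
Part (ii) is proved in Appendix A. For (i), assume $0\in\Omega$ and let $\mu$ be
the Minkowski functional of $\Omega$. The functions $\mu*\eta_{1/k}\ge\mu$ are
smooth and convex, and they converge uniformly to $\mu$. So for large $k$ the sets
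$\Omega_k=\{\mu*\eta_{1/k}<1-1/k\}\Subset\Omega$ are smooth and convex, and they
eventually contain any compact subset of $\Omega$. As they lie between two fixed
balls centered at $0$, they are images of the unit ball under uniformly
bi-Lipschitz radial maps. This gives (S2) uniformly.
\end{proof}

\begin{proof}[Proof of Theorems \ref{convex} and \ref{lipschitz}]
Take $\Omega_k$ from Lemma \ref{domains}. For Theorem \ref{lipschitz} we set
$\delta_*=\delta_0/(2C_*)$ and use $\delta=2\delta_*$. In either case \eqref{curv}
holds in $\Omega_k$ with $K$ independent of $k$.

Let $A_k=A*\eta_{\sigma_k}$ with
$0<\sigma_k<\min\{1/k,\dist(\Omega_k,\partial\Omega)\}$. Then
$A_k\in\mathcal E_L(\Omega_k)\cap C^\infty(\overline{\Omega_k})$ and $A_k\to A$
a.e. By Minkowski's integral inequality, each $A_k$ satisfies (S3) with the
function $\omega_A$ of \eqref{omega}.

\medskip\noindent{\bf Smooth data.}
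Let $f\in C_c^\infty(\Omega)$ with $\|f\|_{L^2(\Omega)}\le1$, and let $k$ be so
large that $f$ is supported in $\Omega_k$. Let $u_k$ solve \eqref{reg} in
$\Omega_k$ with coefficient $A_k$ and $\ez=1/k$, with median $0$ in the Neumann
case. Put $V_k=V_{A_k,1/k}(Du_k)$. Theorem \ref{smooth} gives
\begin{equation}\label{unif}
\|V_k\|_{W^{1,2}(\Omega_k)}\le C_0,
\end{equation}
with $C_0$ independent of $k$ and $f$. By \eqref{growth} and \eqref{poincare},
\[
\|Du_k\|^m_{L^m(\Omega_k)}\le C+C\int_{\Omega_k}V_k\cdot Du_k\,dx
=C+C\int_{\Omega_k}fu_k\,dx\le C+C\|f\|_{L^\infty}\|Du_k\|_{L^m(\Omega_k)}.
\]
So $\|u_k\|_{W^{1,m}(\Omega_k)}$ and $\int_{\Omega_k}V_k\cdot Du_k\,dx$ are
bounded in $k$. Along a subsequence, $u_k\to u$ weakly in
$W^{1,m}_{\rm loc}(\Omega)$, and $V_k\to V$ weakly in
$W^{1,2}_{\rm loc}(\Omega)$ and a.e. By lower semicontinuity,
$u\in W^{1,m}(\Omega)$ and $\|V\|_{W^{1,2}(\Omega)}\le C_0$.

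We claim that $V=V_A(Du)$. Fix $x$ with $V_k(x)\to V(x)$ and $A_k(x)\to A(x)$. By
the first inequality in \eqref{growth}, the sequence $Du_k(x)$ is bounded. Each of
its limit points $\xi$ satisfies $V_{A(x)}(\xi)=V(x)$; for $\xi=0$ this uses the
second inequality in \eqref{growth}. The map $V_{A(x)}$ is injective, being the
gradient of a strictly convex function. Hence $Du_k$ converges a.e., necessarily to
its weak limit $Du$, and the claim follows.

Fatou's lemma applied to $V_k\cdot Du_k\ge0$ now gives $Du\in L^p(\Omega)$, so
$u\in W^{1,p}(\Omega)$. In the Dirichlet case the zero extensions of $u_k$ are
bounded in $W_0^{1,m}(\Omega)$, so $u$ has zero trace and
$u\in W_0^{1,p}(\Omega)$. By \eqref{unif} the zero extensions of $V_k$ tend to $V$
weakly in $L^2(\Omega)$. Therefore
\[
\int_\Omega V_A(Du)\cdot D\varphi\,dx
=\lim_{k\to\infty}\int_{\Omega_k}V_k\cdot D\varphi\,dx=\int_\Omega f\varphi\,dx
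\]
for all $\varphi\in C_c^\infty(\Omega)$ in the Dirichlet case, and for all
$\varphi\in C^\infty(\rn)$ in the Neumann case. By density, $u$ is the weak
solution of \eqref{eq}. Multiplying $f$ by a positive constant multiplies
$V_A(Du)$ by the same constant. So for all $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{stress}
\|V_A(Du)\|_{W^{1,2}(\Omega)}\le C_0\|f\|_{L^2(\Omega)} .
\end{equation}

\noindent{\bf General data.}
Let $f\in L^2(\Omega)$ and take $f_j,u_j$ as in \eqref{gen}. The fields
$V_A(Du_j)$ satisfy \eqref{stress} with data $f_j$, and a subsequence converges
a.e.\ to $V_A(Du)$. By weak compactness, $V_A(Du)\in W^{1,2}(\Omega)$ and
\eqref{stress} holds.

\medskip\noindent{\bf The field $|Du|^{p-2}Du$.}
With $V=V_A(Du)$ we have $|Du|^{p-2}Du=H(A,V)$, where
\[
H(M,z):=\Big(\frac{|M^{-1}z|^2}{\langle M^{-1}z,z\rangle}\Big)^{\frac{p-2}2}M^{-1}z,
\qquad H(M,0):=0 .
\]
This function is smooth for $z\ne0$ and homogeneous of degree one in $z$. So for
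symmetric matrices $M,M'$ between $L^{-1}I$ and $LI$,
\[
|H(M,z)-H(M',z')|\le C\big(|z-z'|+|M-M'||z|\big).
\]
By absolute continuity on lines, $H(A,V)$ is weakly differentiable and
$|D[H(A,V)]|\le C(|DV|+|DA||V|)$. Finally $|H(A,V)|\le C|V|$, and the H\"older and
Sobolev inequalities give
$\||DA||V|\|_{L^2(\Omega)}\le C\|DA\|_{L^q(\Omega)}\|V\|_{W^{1,2}(\Omega)}$. Thus
\eqref{main} follows from \eqref{stress}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{domains}(ii)}

This appendix is needed only for Theorem \ref{lipschitz}. Approximations of this
type are due to Cianchi and Maz'ya \cite{CM19} and to Antonini \cite{A}. We give a
version of the construction in \cite{A} in order to keep track of $C_*$. Below,
$c$ and $C$ depend only on $n$, $\Lambda:=\Lip_\Omega$ and $d_\Omega$, while $K$
denotes any constant independent of $k$ and $v$.

We use the following trace inequality \cite[Lemma 3.7]{CM19}. For all sufficiently
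small $r$, all $z\in\partial\Omega$, and all Lipschitz $v$ with compact support in
$B(z,r)$,
\[
\int_{\partial\Omega}|\mathcal B|v^2\dH
\le C\,\Psi_{\mathcal B}(r)\int_\Omega|Dv|^2dx .
\]
Cover $\partial\Omega$ by finitely many cylinders
$Q_j=\{|y'|<r,\ |y_n|<(1+\Lambda)r\}$, each in its own orthonormal coordinates
centered on $\partial\Omega$. We choose them so that in $3Q_j$ the domain $\Omega$
is given by $\rho_j:=y_n-\phi_j(y')<0$, with $\phi_j$ a $\Lambda$-Lipschitz
function. Let $e^j$ be the $y_n$-direction of $Q_j$. Since
$|D^2\phi_j|\le C|\mathcal B|$, we can fix $r$ so small that
\begin{equation}\label{chart}
\int|D^2\phi_j(y')|\,v(y',\phi_j(y'))^2\,dy'\le C\delta\int_\Omega|Dv|^2dx
\end{equation}
for all Lipschitz $v$ with compact support in $Q_j$.

\medskip\noindent\emph{A defining function.}
Choose $\zeta_j\in C_c^\infty(Q_j)$ with $\sum_j\zeta_j^2\le1$, and with equality
near $\partial\Omega$. Set
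\[
\rho=\sum_j\zeta_j^2\rho_j,\qquad h_j=\zeta_j^2|D^2\phi_j|,\qquad
d=\dist(\cdot,\partial\Omega).
\]
Then $\rho$ is Lipschitz, $\rho\in W^{2,1}(\rn)$, and $|D^2\rho|\le\sum_jh_j+K$.

Let $N=\{d<t\}$ with $t<r$ small. In $N\cap Q_i$ we have $d\le|\rho_i|\le Cd$.
Hence $\rho\le-d$ in $N\cap\Omega$ and $\rho\ge d$ in $N\setminus\Omega$. For
a.e.\ $x\in N\cap Q_i$ we have $D\rho_i(x)=\sqrt{1+|D\phi_i|^2}\,\nu(\bar x)$,
where $\bar x=x-\rho_i(x)e^i\in\partial\Omega$. If also $x\in2Q_j$, then
$\bar x\in3Q_j$, so $\nu(\bar x)\cdot e^j\ge(1+\Lambda^2)^{-1/2}$. Moreover
$\sum_i\rho_iD(\zeta_i^2)$ tends to $0$ uniformly on $N$ as $t\to0$. So we can fix
$t$ such that, almost everywhere,
\begin{equation}\label{trans}
|D\rho|\le C\ \text{ in }N,\qquad D\rho\cdot e^j\ge c\ \text{ in }N\cap2Q_j .
\end{equation}

\noindent\emph{The domains.}
Let $\rho^k=\rho*\eta_{\sigma_k}+1/k$, where $\sigma_k\to0$ is so small that
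$\rho<\rho^k<\rho+2/k$. For large $k$ put
\[
\Omega_k=\Omega\setminus\{x\in N:\rho^k(x)\ge0\}.
\]
Then $\Omega\cap\{d\ge2/k\}\subset\Omega_k\Subset\Omega$. The function $\rho^k$
inherits \eqref{trans} in $\{d<t/2\}\cap Q_j$. By the implicit function theorem,
$\Omega_k\cap Q_j$ is the subgraph of a smooth function $\phi_{j,k}$, with
$|D\phi_{j,k}|\le C$ and $\phi_{j,k}\to\phi_j$ uniformly.

The sets $\Omega_k\cap Q_j$ are thus uniformly bi-Lipschitz images of a cylinder.
For large $k$, $\Omega_k$ is their union with a fixed smooth connected open set
$\Omega'\Subset\Omega$ that meets every $Q_j$. Hence $\Omega_k$ is connected, (S2)
holds uniformly, and
\begin{equation}\label{plain}
\int_{\partial\Omega_k}v^2\dH\le K\int_{\Omega_k}(v^2+|v||Dv|)\,dx .
\end{equation}

\noindent\emph{The curvature.}
On $\partial\Omega_k$ we have
\begin{equation}\label{kappa}
\kappa_{\Omega_k}^-\le\frac{|D^2\rho^k|}{|D\rho^k|}
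\le C\sum_jh_j*\eta_{\sigma_k}+K .
\end{equation}
By density it suffices to consider $v\in C^\infty(\rn)$. Fix a vector $z$ with
$|z|\le\sigma_k$. In the coordinates of $Q_j$, the map
\[
T(y)=\big(y'+z',\ y_n-\phi_j(y')+\phi_{j,k}(y'+z')\big)
\]
is $C$-bi-Lipschitz and carries the subgraph of $\phi_j$ to that of $\phi_{j,k}$.
It is uniformly close to the identity for large $k$. So \eqref{chart} applies to
$[\zeta_j(\cdot-z)v]\circ T$, and it gives
\[
\int_{\partial\Omega_k}h_j(x-z)v^2\dH
\le C\delta\int_{\Omega_k}\zeta_j(x-z)^2|Dv|^2dx+K\int_{\Omega_k}v^2dx .
\]
Sum over $j$ and integrate against $\eta_{\sigma_k}(z)\,dz$. This bounds the
contribution of the sum in \eqref{kappa} by
$C\delta\|Dv\|_{L^2(\Omega_k)}^2+K\|v\|_{L^2(\Omega_k)}^2$. By \eqref{plain} and
Young's inequality, the contribution of the constant term has the same bound. \qed

\begin{thebibliography}{99}

\bibitem{A}
C. A. Antonini, \emph{Smooth approximation of Lipschitz domains, weak curvatures
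and isocapacitary estimates}. Calc. Var. Partial Differential Equations
\textbf{63} (2024); arXiv:2311.00100.

\bibitem{ACCFM}
C. A. Antonini, A. Cianchi, G. Ciraolo, A. Farina and V. Maz'ya,
\emph{Global second-order estimates in anisotropic elliptic problems}.
Proc. Lond. Math. Soc. \textbf{130} (2025); arXiv:2307.03052.

\bibitem{B+}
P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and
J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of
nonlinear elliptic equations}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{22} (1995), 241--273.

\bibitem{CM11}
A. Cianchi and V. Maz'ya, \emph{Global Lipschitz regularity for a class of
quasilinear elliptic equations}. Comm. Partial Differential Equations \textbf{36}
(2011), 100--133.

\bibitem{CM17}
A. Cianchi and V. Maz'ya, \emph{Quasilinear elliptic problems with general growth
and merely integrable, or measure, data}. Nonlinear Anal. \textbf{164} (2017),
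189--215.

\bibitem{CM18}
A. Cianchi and V. Maz'ya, \emph{Second-order two-sided estimates in nonlinear
elliptic problems}. Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{CM19}
A. Cianchi and V. Maz'ya, \emph{Optimal second-order regularity for the
$p$-Laplace system}. J. Math. Pures Appl. \textbf{132} (2019), 41--78.
Numbering as in arXiv:1810.08144.

\bibitem{G}
P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem{GM}
U. Guarnotta and S. Mosconi, \emph{A general notion of uniform ellipticity and the
regularity of the stress field for elliptic equations in divergence form}.
Anal. PDE \textbf{16} (2023); arXiv:2105.12546.

\bibitem{LU}
O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic
Equations}. Academic Press, New York, 1968.

\bibitem{MPZ}
Q. Miao, F. Peng and Y. Zhou, \emph{A global second-order Sobolev regularity for
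$p$-Laplacian type equations with variable coefficients in bounded domains}.
Calc. Var. Partial Differential Equations \textbf{62} (2023).
Numbering as in arXiv:2207.06143.

\bibitem{N}
L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}.
Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\end{thebibliography}
\end{document}
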